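\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Customer sojourn time in multiclass FIFO networks\\ in the presence of heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study open multiclass networks of single-server FIFO stations with renewal input and intermediate regularly varying service times. For every subcritical network of Kelly type, with arbitrary routes and feedback, we find exact tail asymptotics for the stationary sojourn time and queue lengths, for the sojourn time of a customer who enters the empty network, and for the busy period. The constants come from the response of the fluid model to one server outage, which we prove to be unique. Without the Kelly assumption, stability of the fluid model still implies the principle of a single big jump and determines the order of the tails. Exact asymptotics may then fail: we construct a stable FIFO network with a Pareto service tail in which a stationary queue length does not have a regularly varying tail.
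\end{abstract}

\section{Introduction}

How does a customer come to spend a very long time in a queueing network? If service times are heavy-tailed, the expected answer is the \emph{principle of a single big jump}: one service is unusually long, and everything else behaves typically. The known ways of turning this answer into exact asymptotics for networks rely on monotonicity.

Baccelli and Foss \cite{BF} treated monotone-separable networks. Baccelli, Foss and Lelarge \cite{BFL} found the tail of the time needed to empty a stationary generalised Jackson network once its input is stopped. Foss and Miyazawa \cite{FM} raised the problem of non-monotone characteristics and studied the sojourn time in a single queue with Bernoulli feedback, as a first step towards networks. Foss, Miyazawa and Yuan \cite{FMY} then obtained the busy period asymptotics for generalised Jackson networks, extending the single-server result of Zwart \cite{Z}. In these last two works the characteristic is not monotone, but the network is: lengthening a service can only postpone the $n$th service completion at any station. This provides a single-server upper bound.

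In a \emph{multiclass} network, customers with different routes share a queue. Delaying one customer changes the order of the classes, and hence where work goes next. The network itself is then not monotone. It may even be unstable when all loads are below one, as shown by Bramson \cite{B94} and Seidman \cite{S}. The standard stable family consists of the networks \emph{of Kelly type}, in which the mean service time depends only on the station \cite{K,B96}. They include generalised Jackson networks and the fixed-route models of packet networks. Dai and Meyn \cite{DM} proved moment bounds for multiclass networks, but we know of no exact heavy-tail asymptotics for this family.

We prove three results for the first-in first-out (FIFO) discipline.
\begin{itemize}
\item In every subcritical network of Kelly type, the sojourn time, the queue lengths and the busy period have exact tail asymptotics (Theorems \ref{t:exact} and \ref{t:busy}).
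\item In every network with a stable fluid model, the principle of a single big jump holds and gives the order of the tails (Theorems \ref{t:order} and \ref{t:psbj}).
\item A stable fluid model is not enough for exact asymptotics. A regularly varying service tail can produce a stationary tail that is not regularly varying (Theorem \ref{t:counter}).
\end{itemize}

Two arguments replace monotonicity. The first is a moment bound for a busy cycle stopped at its first long service. It uses the block construction of Dai \cite{D} and Dai and Meyn \cite{DM}; the new point is that the bound is linear in the truncated moment of the service time. The second shows that the fluid model has only one way to recover from an outage, although the released backlog may overload many stations. We adapt Bramson's entropy function \cite{B96}, measuring entropy relative to an overloaded flow, and continue the solution one linear piece at a time, as is done for flows over time in \cite{CCL}. Uniqueness among solutions with \emph{constant} flows was proved for re-entrant lines by Khanin, Khmelev, Rybko and Vladimirov \cite{KKRV}. We need uniqueness among all solutions.

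Section \ref{s:main} describes the model and states the main results. Section \ref{s:psbj} states the results on the busy cycle, and Section \ref{s:proofs} contains the proofs. Two appendices collect facts on heavy tails and on fluid limits.

We write $\ol F=1-F$. As $x\to\infty$, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two positive constants. The letters $c,C$ denote positive constants that may change from line to line. We use two classes of distributions with unbounded support (see \cite{FKZ}). A distribution $F$ is \emph{regularly varying} with index $\alpha$ if $\ol F(ux)/\ol F(x)\to u^{-\alpha}$ for all $u>0$. It is \emph{intermediate regularly varying} ($\mathcal{IRV}$) if $\lim_{u\downarrow1}\liminf_{x\to\infty}\ol F(ux)/\ol F(x)=1$.

\section{The model and main results}\label{s:main}

\subsection{Multiclass FIFO network}

There are $d$ single-server stations and a finite set $\K$ of classes. Class $k$ is served at station $s(k)$, and $\K_j=\{k:s(k)=j\}$. For a vector $x=(x_k)\ge0$ put $x_{[j]}=\sum_{k\in\K_j}x_k$ and $|x|=\sum_kx_k$.

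Customer $n\ge0$ arrives at time $T_n$, where $T_0=0$. Its route $R_n$ is a finite sequence of classes. The routes are i.i.d.\ copies of the path $R$ of a Markov chain with initial law $(p_{0k})$ and substochastic matrix $P=(p_{kl})$ of spectral radius less than one. At each visit the customer joins the end of the station's only queue. Simultaneous events are processed one at a time, with completions in the order of the station numbers and an exogenous arrival last. The word ``before'' refers to this order. We assume the following.
\begin{itemize}
\item[(i)] The inter-arrival times are positive and i.i.d., with finite mean $1/\lambda$ and unbounded support. They are independent of the routes.
\item[(ii)] Given the arrival times and routes, the service times are independent. Those of class $k$ have distribution $G_k$ on $[0,\infty)$ with mean $b_k\in(0,\infty)$.
\item[(iii)] There is $F\in\mathcal{IRV}$ such that $\ol G_k(x)/\ol F(x)\to c_k\in[0,\infty)$, with some $c_k>0$. For some $\gamma>1$,
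\begin{equation}\label{e:gamma}
\ol F(ux)\le Cu^{-\gamma}\,\ol F(x),\qquad u,x\ge1.
\end{equation}
\end{itemize}
Every regularly varying $F$ with index $\alpha>1$ satisfies \eqref{e:gamma}. Let $\lambda_k$ be $\lambda$ times the mean number of visits of $R$ to $k$. We discard classes with $\lambda_k=0$ and put
\[
\rho_j=\sum_{k\in\K_j}\lambda_kb_k,\qquad \kappa_j=\sum_{k\in\K_j}\lambda_kc_k,\qquad \Psi(x)=\int_{(x,\infty)}y\,F(dy).
\]
Then $\Psi(x)\asymp x\ol F(x)$. We set $\Psi(x/0)=\ol F(x/0)=0$. The network is \emph{of Kelly type} if $b_k$ depends only on $s(k)$. The distributions $G_k$ may still differ within a station.

The state $Z_n$ just before customer $n$ arrives lists the classes in each queue, in order, and the residual service times. The sequence $(Z_n)$ is a Markov chain. Let $\|z\|$ be the number of customers in state $z$ plus the sum of the residual service times. Let $Q_n$ be the vector of class counts in $Z_n$, and let $U_n$ be the sojourn time of customer $n$.

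Unless stated otherwise, $Z_0$ is the empty state $\emptyset$. The first \emph{cycle} consists of the customers $n<N$, where $N=\min\{n\ge1:Z_n=\emptyset\}$. The \emph{busy period} $B$ is the time at which the last of them leaves. We number the services of this cycle $i=1,\dots,M$ in the order in which they start, and write $k_i$ for their classes.

Under condition (S) below, $\EE N<\infty$ by Theorem \ref{t:mom}, and $\PP(N=1)>0$. So $(Q_n,U_n,R_n)$ converges in distribution to the stationary triple $(Q^0,U^0,R^0)$ given by
\begin{equation}\label{e:cycle}
\PP\big((Q^0,U^0,R^0)\in\cdot\big)=\frac1{\EE N}\,\EE\sum_{n<N}1\big((Q_n,U_n,R_n)\in\cdot\big).
\end{equation}

\subsection{Fluid model and its response to an outage}

Take bounded input rates $e_k(t)\ge0$ and server speeds $\chi_j(t)\ge0$. Unless stated otherwise, $e_k\equiv\lambda p_{0k}$. A \emph{fluid solution} is a family of nondecreasing Lipschitz functions $A_k,D_k$, with $D_k(0)=0$, that satisfies the following conditions.
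\begin{itemize}
\item[(F1)] $A_k(t)=Q_k(0)+\int_0^te_k(u)\,du+\sum_lp_{lk}D_l(t)$, and $Q_k:=A_k-D_k\ge0$.
\item[(F2)] For almost all $t$, $\sum_{k\in\K_j}b_kD_k'(t)\le\chi_j(t)$, with equality if $Q_{[j]}(t)>0$.
\item[(F3)] For all $t,u$ and $j$, the vectors $(A_k(t))_{k\in\K_j}$ and $(D_k(u))_{k\in\K_j}$ are comparable in the coordinatewise order.
\end{itemize}
Condition (F3) is the FIFO rule. It implies that the two vectors coincide whenever $A_{[j]}(t)=D_{[j]}(u)$. The usual notion of fluid stability \cite{D} is the following.
\begin{itemize}
\item[(S)] There is $t_*$ such that every fluid solution with all $\chi_j\equiv1$ has $Q(t)=0$ for $t\ge t_*|Q(0)|$.
\end{itemize}
A \emph{response} to an outage of station $j$ is a fluid solution with $Q(0)=0$, $\chi_j(t)=1(t\ge1)$, and $\chi_i\equiv1$ for $i\ne j$. Responses exist by Lemma \ref{l:fluid}. Our second condition is:
\begin{itemize}
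\item[(U)] For each station there is only one response.
\end{itemize}

\begin{theorem}\label{t:fluid}
Let the network be of Kelly type.

(a) If the $e_k$ and $\chi_j$ are right-continuous step functions, there is at most one fluid solution with $Q(0)=0$. In particular, (U) holds.

(b) If $\rho_j<1$ for all $j$, then (S) holds.
\end{theorem}

Part (b) is due to Bramson \cite{B96}. We include it because it follows quickly from the inequality used for (a).

Assume (S) and (U). Let $q^j(t)$ be the queue vector of the response for station $j$, and let $u_j=\min\{t\ge1:q^j(t)=0\}$. By (S), $u_j$ is finite and $q^j=0$ on $[u_j,\infty)$. Fluid that enters station $i$ at time $t$ leaves it at time
\[
\tau_i^j(t)=t+1(i=j)(1-t)^++\sum_{k\in\K_i}b_kq_k^j(t).
\]
This function is continuous and nondecreasing, and it equals $t$ for $t\ge u_j$. The fluid sojourn time along a route $\mathbf r=(l_1,\dots,l_m)$ entered at time $u$ is
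\begin{equation}\label{e:f}
f_j(u,\mathbf r)=\tau^j_{s(l_m)}\circ\dots\circ\tau^j_{s(l_1)}(u)-u\ \in[0,u_j].
\end{equation}
For the empty route we put $f_j=0$.

\subsection{Main results}

Conditions (i)--(iii) are assumed in all the results below.

\begin{theorem}\label{t:exact}
Let the network be of Kelly type with all $\rho_j<1$ or, more generally, let (S) and (U) hold.

(a) The stationary sojourn time satisfies
\[
\PP(U^0>x)\sim\sum_{j=1}^d\kappa_j\,\EE\int_0^{u_j}\Psi\Big(\frac x{f_j(u,R)}\Big)du .
\]

(b) Let $g\ge0$ be a continuous function on $[0,\infty)^{\K}\times[0,\infty)$ that is homogeneous of degree one, and let $\mathcal R$ be a set of routes. Put $\zeta_j(u,\mathbf r)=g(q^j(u),f_j(u,\mathbf r))1(\mathbf r\in\mathcal R)$. Then
\[
\PP\big(g(Q^0,U^0)>x,\ R^0\in\mathcal R\big)=\sum_{j=1}^d\kappa_j\,\EE\int_0^{u_j}\Psi\Big(\frac x{\zeta_j(u,R)}\Big)du+o(x\ol F(x)).
\]

(c) Let $R^{(i)}$ be the part of the route of customer $0$ that is not yet completed when service $i$ starts. The sojourn time of this customer, who finds the network empty, satisfies
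\[
\PP(U_0>x)\sim\EE\sum_{i=1}^Mc_{k_i}\,\ol F\Big(\frac x{f_{s(k_i)}(0,R^{(i)})}\Big).
\]
\end{theorem}

\begin{corollary}\label{c:rv}
If, in Theorem \ref{t:exact}, $F$ is regularly varying with index $\alpha>1$, then
\[
\PP(U^0>x)\sim\frac{\alpha}{\alpha-1}\,x\ol F(x)\sum_{j=1}^d\kappa_j\,\EE\int_0^{u_j}f_j(u,R)^{\alpha-1}du .
\]
\end{corollary}

\begin{remark}
Part (b) covers each queue length, their joint tail, and the sojourn time along a fixed route. Its main term is of order $x\ol F(x)$ unless $\kappa_j\zeta_j(u,R)=0$ almost everywhere for every $j$. In that case one long service of the heaviest kind does not produce the event at the fluid scale, and we do not identify the smaller order. The responses depend only on $\lambda$, the routing and the means. For Kelly type, each of their linear pieces is found by solving the equations \eqref{e:fp} below.
\end{remark}

For the queue studied in \cite{FM} the constant has a closed form.

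\begin{corollary}\label{c:fb}
Consider one station with feedback probability $p$ and a service distribution $G$ that has mean $b$ and is regularly varying with index $\alpha>1$. Suppose that $r:=p+\lambda b<1$. Let $\PP(K=k)=(1-p)p^{k-1}$ for $k\ge1$, and let $m_k=\lambda b(1-r^k)/(1-r)$. Then
\[
\PP(U^0>x)\sim\frac{\lambda\,x\ol G(x)}{(1-p)(\alpha-1)}\;\EE\left[\frac{(1+m_{K-1})^\alpha-m_K^\alpha}{1+m_{K-1}-m_K}+\frac{m_K^\alpha}{1-r^K}\right].
\]
\end{corollary}

\begin{remark}
For this queue, Theorem \ref{t:exact}(c) agrees with Theorem 2.1 of \cite{FM}. Corollary \ref{c:fb} differs from Theorem 2.2(b) in the arXiv version of \cite{FM}. With Poisson input, the residual service found on arrival already gives $\PP(U^0>x)\ge\frac\lambda{1-p}\int_x^\infty\ol G(y)\,dy$. Our constant matches this bound as $\lambda\to0$. The constant printed there falls below it when $p>0$, $\alpha\le2$ and $\lambda$ is small.
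\end{remark}

The last two results describe what remains true without the Kelly assumption.

\begin{theorem}\label{t:order}
If (S) holds, then
\[
\PP(U^0>x)\asymp\PP(|Q^0|>x)\asymp x\ol F(x),\qquad \PP(B>x)\asymp\ol F(x).
\]
\end{theorem}

\begin{theorem}\label{t:counter}
There is a six-station network with Poisson input that satisfies (S) and has the following properties. One class has service tail $\eta x^{-5}$ for $x\ge1$, and all other service times are positive constants. For the stationary number $\widehat Q^0$ of customers in a certain set of classes, $x^4\,\PP(\widehat Q^0>x)$ is bounded but has no limit. Moreover, the tail of $\widehat Q^0$ is not regularly varying.
\end{theorem}

\section{Busy cycle and the principle of a single big jump}\label{s:psbj}

Let $\xi_n$ be the number of services of customer $n$ plus their total duration, and put $S=\sum_{n<N}\xi_n$. Some server works whenever the network is nonempty. Hence $S$ bounds $N$, $B$, and every $U_n$ and $|Q_n|$ with $n<N$.

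For $y\ge1$, define $\xi_n^y$ in the same way, leaving out the durations that exceed $y$. Let $N^y$ be the number of customers of the cycle who arrive before any service longer than $y$ has started. Put
\[
S^y=\sum_{n<N^y}\xi_n^y,\qquad m_\nu(y)=1+\sum_k\int_{[0,y]}t^\nu\,G_k(dt).
\]

\begin{theorem}\label{t:mom}
Assume (S).

(a) For every initial state $z$, $\EE_zN\le C(1+\|z\|)$.

(b) For every $\nu>1$ there is $C$ such that $\EE(S^y)^\nu\le Cm_\nu(y)$ for all $y\ge1$.
\end{theorem}

Let $H_i$ be the \emph{history} at the start of service $i$. It records all earlier events, the class $k(H_i)=k_i$, the lengths of the other services in progress and the next arrival epoch. It records neither the length of service $i$ nor any future routing. Given $H_i$, that length has distribution $G_{k_i}$. Define a measure on histories by $\Pi(\cdot)=\EE\sum_{i\le M}1(H_i\in\cdot)$. By Wald's identity it is finite, with
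\begin{equation}\label{e:wald}
\Pi\{H:k(H)=k\}=\EE N\,\lambda_k/\lambda .
\end{equation}
For a functional $Y_x$ of the cycle, let $\varphi_x(H,y)$ be its conditional mean given the history $H$ and given that the service now starting has length $y$.

\begin{theorem}\label{t:psbj}
Assume (S). Let $\iota\in\{0,1\}$ and $0\le Y_x\le N^\iota1(S>cx)$. There are functions $I_x^\eps(H)$ such that
\[
\lim_{\eps\downarrow0}\limsup_{x\to\infty}\frac{\big|\EE Y_x-\int I^\eps_x\,d\Pi\big|}{x^\iota\ol F(x)}=0 .
\]
They satisfy $0\le I_x^\eps\le C_\eps x^\iota\ol F(x)$ and, for each $H$ and all $x\ge x_0(H,\eps)$,
\begin{equation}\label{e:I}
I_x^\eps(H)=\int_{(\eps x,\infty)}\varphi_x(H,y)\,G_{k(H)}(dy).
\end{equation}
\end{theorem}

By dominated convergence, it therefore suffices to evaluate \eqref{e:I} for a \emph{fixed} history followed by one long service. The first application is to the busy period.

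\begin{theorem}\label{t:busy}
Under the assumptions of Theorem \ref{t:exact},
\[
\PP(B>x)\sim\frac{\EE N}\lambda\sum_{j=1}^d\kappa_j\,\ol F(x/u_j).
\]
\end{theorem}

The proof of this theorem does not use \eqref{e:gamma}. With one class per station it gives the main result of \cite{FMY}.

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:fluid}}

Write $\mu_j=\chi_j/b_k$ for $k\in\K_j$. Let
\[
\Lambda(a,a')=a\log(a/a')-a+a',\qquad h(w)=\Lambda(w,1),
\]
with $\Lambda(0,a')=a'$. The function $\Lambda$ is nonnegative, convex and homogeneous of degree one. It is therefore subadditive.

First let $e_k\ge0$ and $\mu_j>0$ be constant. Consider the equations
\begin{equation}\label{e:fp}
a_k^*=e_k+\sum_lp_{lk}\theta_{s(l)}a_l^*,\qquad \theta_j=\min(1,\mu_j/a^*_{[j]}).
\end{equation}
For a fluid solution put $\tau_j(t)=t+Q_{[j]}(t)/\mu_j$.

\begin{lemma}\label{l:ent}
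Let $(a^*,\theta)$ solve \eqref{e:fp} with all $a_k^*>0$. For any fluid solution, the function
\[
V(t)=\sum_j\Big\{\sum_{k\in\K_j}\int_t^{\tau_j(t)}\Lambda\big(D_k'(u),\theta_ja_k^*\big)du+\big(\mu_j-\theta_ja_{[j]}^*\big)\big(\tau_j(t)-t\big)\Big\}
\]
is nonnegative and Lipschitz. Almost everywhere,
\begin{equation}\label{e:V}
V'\le-\sum_j\frac{\mu_j}{\theta_j}\,h(\theta_j\tau_j').
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear, since $\theta_ja^*_{[j]}\le\mu_j$ and the rates are bounded. Write $a_k=A_k'$, $d_k=D_k'$ and $w_j=\theta_j\tau_j'$. By (F2), $\tau_j$ is nondecreasing and $D_{[j]}(\tau_j(t))=A_{[j]}(t)$. By (F3), $D_k(\tau_j(t))=A_k(t)$ for each $k\in\K_j$. Thus $a_k=d_k(\tau_j)\tau_j'$ almost everywhere. By homogeneity of $\Lambda$,
\[
\frac d{dt}\int_t^{\tau_j(t)}\Lambda(d_k,\theta_ja_k^*)\,du=\Lambda(a_k,w_ja_k^*)-\Lambda(d_k,\theta_ja_k^*).
\]
Subadditivity, (F1) and \eqref{e:fp} give $\Lambda(a_k,a_k^*)\le\sum_lp_{lk}\Lambda(d_l,\theta_{s(l)}a_l^*)$. Summing over $k$, we get $\sum_k\Lambda(a_k,a_k^*)\le\sum_l\Lambda(d_l,\theta_{s(l)}a_l^*)$. So the derivative of the sum of all the integrals in $V$ is at most
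\begin{equation}\label{e:mid}
\sum_k\big[\Lambda(a_k,w_{s(k)}a_k^*)-\Lambda(a_k,a_k^*)\big]=\sum_j\big[-a_{[j]}\log w_j+a_{[j]}^*(w_j-1)\big].
\end{equation}
Here $a_{[j]}=0$ where $w_j=0$, and $0\log0=0$.

Where $Q_{[j]}>0$, we have $a_{[j]}=\mu_j\tau_j'=\mu_jw_j/\theta_j$. At almost every time with $Q_{[j]}=0$, we have $\tau_j'=1$, $w_j=\theta_j\le1$ and $a_{[j]}\le\mu_j=\mu_jw_j/\theta_j$. In both cases $a_{[j]}\log w_j\ge(\mu_j/\theta_j)w_j\log w_j$. The $j$th term on the right of \eqref{e:mid} is therefore at most
\[
-\frac{\mu_j}{\theta_j}h(w_j)-\Big(\frac{\mu_j}{\theta_j}-a^*_{[j]}\Big)(w_j-1).
\]
The last product equals $(\mu_j-\theta_ja^*_{[j]})(\tau_j'-1)$: the two expressions coincide if $\theta_j=1$, and both vanish if $\theta_j<1$. It cancels the derivative of the remaining term of $V$.
\end{proof}

\begin{lemma}\label{l:lin}
Let $e_k\ge0$ and $\mu_j>0$ be constant on some interval $[0,t_0)$. Every fluid solution with $Q(0)=0$ is linear near $0$, with slopes that depend only on these constants and on $P$.
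\end{lemma}

\begin{proof}
Put $\bar a=(I-P^{\mathsf T})^{-1}e$. From $D\le A$ and (F1) we get $A(t)\le\bar at$. Classes with $\bar a_k=0$ thus carry no fluid. Delete them, together with any station left without classes.

For $\theta\in(0,1]^d$, the first equation in \eqref{e:fp} has a unique solution $a^*(\theta)$. It is continuous in $\theta$ and satisfies $0<a^*(\theta)\le\bar a$. Brouwer's theorem on $\prod_j[\min(1,\mu_j/\bar a_{[j]}),1]$ gives a solution of \eqref{e:fp}. Fix one.

For small $t$ all $\tau_j(t)$ are less than $t_0$, so Lemma \ref{l:ent} applies. Since $V(0)=0$ and $V\ge0$, \eqref{e:V} forces $\theta_j\tau_j'=1$ almost everywhere. Hence $D_k(t)=A_k(\theta_{s(k)}t)$ near $0$. Let $\delta_k$ be the supremum of $|A_k(t)-a_k^*t|$ over a short interval starting at $0$. By (F1) and \eqref{e:fp}, $\delta\le P^{\mathsf T}\delta$, and so $\delta=0$.
\end{proof}

\noindent\emph{Proof of (a).} Call a solution \emph{right-linear} at $t$ if all $A_k,D_k$ are affine on some interval $[t,t+\eta]$. Suppose that it is right-linear at every point of $[0,t_1)$. We claim that it is right-linear at $t_1$, with slopes determined by the data and by its restriction to $[0,t_1]$. The data are constant just after $t_1$, and there are three kinds of stations.

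If $\mu_j(t_1)=0$, the output of station $j$ is zero just after $t_1$.

Suppose that $\mu_j(t_1)>0$ and $Q_{[j]}(t_1)>0$. Let $t_2<t_1$ be the last time at which $A_{[j]}$ equals $D_{[j]}(t_1)$. Just after $t_2$ the $A_k$ have constant slopes $a_k$, and $a_{[j]}>0$ by the choice of $t_2$. Just after $t_1$ the total output rate is $\mu_j$. By (F3), $D_k$ has constant slope $\mu_ja_k/a_{[j]}$ there.

The remaining stations are empty at $t_1$ and have $\mu_j>0$. Just after $t_1$ they form a network with constant input rates, coming from outside and from the stations already treated. Lemma \ref{l:lin} applies to their increments. This proves the claim.

If a solution failed to be right-linear somewhere, the claim would give a contradiction at the infimum of such times. So every solution is right-linear everywhere. By the claim again, two solutions that agree on $[0,t_1]$ agree on a longer interval. By continuity they agree for all time.

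\medskip
\noindent\emph{Proof of (b).} Now $a_k^*=\lambda_k$ and $\theta_j=1$ solve \eqref{e:fp}, and $c|Q|\le V\le C|Q|$. Let $Q(0)\neq0$. Solving (F1) for $D$ gives $D_{[j]}(t)\le\rho_j\mu_jt+C|Q(0)|$. So each station is empty at some time not exceeding $C|Q(0)|$.

Choose $j$ with the largest value of $W=\tau_j(0)$, and let $t$ be the first time at which it is empty. Then $\tau_j(t)-\tau_j(0)=t-W$. By \eqref{e:V}, Jensen's inequality and the bound $h(1-u)\ge u^2/2$ on $[0,1]$,
\[
V(0)-V(t)\ge\mu_j\,t\,h(1-W/t)\ge\frac{\mu_jW^2}{2t}\ge cV(0).
\]
Thus $V$ loses a fixed fraction of its value within time $CV(0)$. Repeating the argument and summing a geometric series, we find that $V$ vanishes by time $C|Q(0)|$. It then stays at zero by \eqref{e:V}. \qed

\subsection{Proof of Theorem \ref{t:mom}}

Start from $Z_0=z$ and write $\|Z_n\|=X+J$. Here $J$ is the sum of the residual times of those services that started after state $z$. Then $X\le\|z\|+n$.

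At most $\|z\|+n$ customers are involved. Their total durations of services not yet started in state $z$ have finite means and only finitely many possible distributions. Since $J$ is at most $d$ times the largest of these durations,
\begin{equation}\label{e:J}
\EE_zJ=o(\|z\|+n)\quad\text{as }\|z\|+n\to\infty,\qquad \EE_zJ\le C(\|z\|+n).
\end{equation}
Let $\Omega_y$ be the event that no service longer than $y$ starts before customer $n$ arrives. On $\Omega_y$, $J^\nu$ is at most $d^\nu$ times the sum of $\sigma^\nu1(\sigma\le y)$ over all new service times $\sigma$ of these customers. Hence
\begin{equation}\label{e:Jnu}
\EE_z[J^\nu;\Omega_y]\le C(\|z\|+n)\,m_\nu(y).
\end{equation}

Fix $L>\lambda(1+t_*(1+\lambda))$ and take $n=\lceil L\|z\|\rceil$. Apply Lemma \ref{l:fluid} along any sequence of states with $\|z\|\to\infty$, using the scale $\|z\|$. In every limit, all servers have speed one after time $1$, and $|Q(1)|\le1+\lambda$. By (S), the limit is empty at time $L/\lambda$. Therefore $X/\|z\|\to0$ in probability, uniformly in $z$. This ratio is bounded, so there is $z_0\ge1$ such that
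\begin{equation}\label{e:block}
\EE_z\|Z_n\|\le\|z\|/2,\qquad \EE_zX^\nu\le\tfrac12\,3^{-\nu}\|z\|^\nu\qquad\text{whenever }\|z\|\ge z_0 .
\end{equation}
For such $z$ put $n(z)=\lceil L\|z\|\rceil$.

For $\|z\|<z_0$ put $n(z)=1$. For these states $\EE_z\|Z_1\|\le C_1$. Also $\PP_z(Z_1=\emptyset)\ge\delta>0$, because the total work of the customers present has a bounded mean and the inter-arrival time is unbounded.

Run the chain in blocks, with $n(z)$ steps in a block that starts at $z$. Let $Z^{(m)}$ be the state after $m$ blocks, and stop at the first $m\ge1$ with $Z^{(m)}=\emptyset$. Put $A=\max(1,2C_1/\delta)$. Let $W_m=\|Z^{(m)}\|+A$ before stopping, and $W_m=0$ from then on. Given the past, the mean of $W_{m+1}$ is at most $\|z\|/2+A$ if $Z^{(m)}=z$ has $\|z\|\ge z_0$. Otherwise it is at most $(1-\delta/2)A$. So there is $\varrho<1$ such that $\EE_zW_m\le\varrho^m(\|z\|+A)$. Since $N\le C\sum_mW_m$, part (a) follows.

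Now start from $\emptyset$. Let $\widetilde W_m=W_m$ if no service longer than $y$ starts during the first $m$ blocks, and let $\widetilde W_m=0$ otherwise. Then $N^y\le C\sum_m\widetilde W_m$. The inequality $(X+J+A)^\nu\le3^\nu(X^\nu+J^\nu+A^\nu)$, together with \eqref{e:Jnu} and \eqref{e:block}, gives
\[
\EE\widetilde W_{m+1}^\nu\le\tfrac12\,\EE\widetilde W_m^\nu+Cm_\nu(y)\,\EE W_m .
\]
Blocks that start with $\|z\|<z_0$ are covered by the last term. It follows that $\EE\widetilde W_m^\nu\le Cm_\nu(y)\varrho_1^m$ for some $\varrho_1<1$, with constants independent of $y$. Minkowski's inequality yields $\EE(N^y)^\nu\le Cm_\nu(y)$.

Finally, $\xi_n^y$ is independent of the event $\{N^y>n\}$ and of the earlier summands. Its mean is bounded. Route lengths have geometric tails, so $\EE(\xi_n^y)^\nu\le Cm_\nu(y)$. Apply $(s+\xi)^\nu-s^\nu\le C\xi(s^{\nu-1}+\xi^{\nu-1})$ to the successive partial sums, and then use Young's inequality:
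\[
\EE(S^y)^\nu\le C\,\EE\big[N^y(S^y)^{\nu-1}\big]+Cm_\nu(y)\,\EE N\le\tfrac12\,\EE(S^y)^\nu+Cm_\nu(y).
\]
To have finite terms, we do this first with $\min(N^y,n)$ in place of $N^y$ and then let $n\to\infty$. This proves (b). \qed

\subsection{Proofs of Theorems \ref{t:psbj} and \ref{t:order}}

\noindent\emph{Proof of Theorem \ref{t:psbj}.} Take $\beta$ from \eqref{e:A1} and $\nu>\max(\beta,2)$. By Theorem \ref{t:mom}(b) and \eqref{e:A1},
\begin{equation}\label{e:Snu}
\EE(S^{\eps x})^\nu\le C\eps^{\nu-\beta}x^\nu\ol F(x),\qquad \eps\le1\le\eps x .
\end{equation}
If no service of the cycle exceeds $\eps x$, then $S=S^{\eps x}$. By Markov's inequality, this event contributes at most $C\eps^{\nu-\beta}x^\iota\ol F(x)$ to $\EE Y_x$.

We split the complementary event according to the first service that exceeds $\eps x$. Its contribution is
\[
\int_{\Gamma_x}\int_{(\eps x,\infty)}\varphi_x(H,y)\,G_{k(H)}(dy)\,\Pi(dH),
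\]
where $\Gamma_x$ is the set of histories with no earlier service longer than $\eps x$. If $\iota=0$, let $I_x^\eps$ be the inner integral.

Let $\iota=1$. Denote by $\ell(H)$ the number of arrivals so far plus the lengths of the other services in progress. Apply Theorem \ref{t:mom}(a) at the next arrival and use \eqref{e:J}. This gives
\begin{equation}\label{e:dom}
\varphi_x(H,y)\le\EE[N\mid H,y]\le C_0\,(y+\ell(H)).
\end{equation}
Define $I_x^\eps$ as the inner integral with $\varphi_x$ replaced by $\min(\varphi_x,2C_0y)$. This changes nothing once $\eps x\ge\ell(H)$, and in general it loses at most $C\ell(H)\ol F(\eps x)$. If $H_i\in\Gamma_x$, then both $i$ and $\ell(H_i)$ are at most $S^{\eps x}$. So the total loss is at most $C\ol F(\eps x)\,\EE(S^{\eps x})^2$. This is $o(x\ol F(x))$, because
\[
\EE(S^{\eps x})^2\le\EE[S\min(S,x)]+x^{2-\nu}\,\EE(S^{\eps x})^\nu=o(x).
\]
Here we used $\EE S<\infty$, \eqref{e:Snu} and $x\ol F(x)\to0$.

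In both cases $I_x^\eps\le C_\eps x^\iota\ol F(x)$, by Appendix \ref{a:tails}. Since $\Pi(\Gamma_x^c)\to0$, the restriction to $\Gamma_x$ may be dropped. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{t:order}.} Take $Y_x$ to be $\sum_{n<N}1(U_n>x)$, $\sum_{n<N}1(|Q_n|>x)$ or $1(B>x)$. The upper bounds follow from Theorem \ref{t:psbj} and \eqref{e:cycle}.

For the lower bounds, fix a history whose class $k$ has $c_k>0$, followed by a service of length $y$. With probability tending to one, at least $cy$ customers whose routes visit $s(k)$ arrive during the first half of this service. None of them leaves the network before the service ends. Each of them therefore stays for at least $y/2$, and everyone who arrives during the second half finds at least $cy$ customers. Also $B\ge y$. Hence $\varphi_x(H,y)\ge cy^\iota$ for $y\ge Cx$ and large $x$. Fatou's lemma completes the proof. \qed

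\subsection{Proofs of Theorems \ref{t:busy} and \ref{t:exact}}

Fix a history $H$ with class $k$ and station $j=s(k)$. Let the service that now starts have length $y\to\infty$, and measure time from its start. All probabilities in the next lemma are conditional on $H$ and $y$.

\begin{lemma}\label{l:after}
Assume (S).

(a) If $u\ge1$ and every response for station $j$ has $Q=0$ on $[u,\infty)$, then $\EE(N-\lambda uy)^+=o(y)$.

(b) Assume also (U). Then $N/y\to\lambda u_j$ in $L^1$. In probability, $B/y\to u_j$, and the scaled queue lengths converge to $q^j$ uniformly on compact sets.

(c) Assume also (U), and fix a bound on the route length. Then $U_n/y-f_j(u,R_n)\to0$ in probability, uniformly over the customers that obey this bound and arrive at times $uy\in[0,u_jy]$. The same holds for a customer present at time $0$, with $u=0$ and its remaining route.
\end{lemma}

\begin{proof}
By Lemma \ref{l:fluid}, every limit of the network on the scale $y$ is a response. Let $Z$ be the state found by the $\lceil\lambda(u+\delta)y\rceil$th subsequent arrival, where $\delta>0$. The number of customers in $Z$ and the residuals of the services in progress at time $0$ are $O(y)$ surely and $o(y)$ in probability. With \eqref{e:J} this gives $\EE\|Z\|=o(y)$. By Theorem \ref{t:mom}(a), the mean number of further customers in the cycle is $o(y)$. Letting $\delta\downarrow0$ proves (a).

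Under (U) the scaled network converges to the unique response. The network is nonempty during the long service, and $q^j\ne0$ on $[1,u_j)$. So $B\ge(u_j-\delta)y$ with probability tending to one. Combining this with (a) and with the law of large numbers for arrivals proves (b).

By Lemma \ref{l:fluid}, the workload of station $i$ at time $ty$ is $(\tau_i^j(t)-t)y+o(y)$, uniformly for bounded $t$. Under FIFO, a customer who joins station $i$ at time $ty$ therefore leaves it at time $\tau_i^j(t)y+o(y)$. A customer present at station $i$ at time $0$ leaves it at time $y1(i=j)+o(y)=\tau_i^j(0)y+o(y)$. Composing these continuous maps along the route proves (c).
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:busy}.} Take $Y_x=1(B>x)$. As $x\to\infty$, Lemma \ref{l:after}(b) shows that $\varphi_x(H,y)\to1$ uniformly in $y>(1+\delta)x/u_j$, and $\varphi_x(H,y)\to0$ uniformly in $\eps x<y\le(1-\delta)x/u_j$. Since $F\in\mathcal{IRV}$, for small $\eps$ we get $I_x^\eps(H)=c_k\ol F(x/u_j)+o(\ol F(x))$. Now apply Theorem \ref{t:psbj} and \eqref{e:wald}. \qed

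\medskip
\noindent\emph{Proof of Theorem \ref{t:exact}.} By Theorem \ref{t:fluid}, we may assume (S) and (U). We start with (b). Theorem \ref{t:psbj} applies with $\iota=1$ to
\[
Y_x=\sum_{n<N}1\big(g(Q_n,U_n)>x,\ R_n\in\mathcal R\big).
\]
The function $\zeta_j$ is bounded, and it is continuous in $u$. For real $v$ put
\[
\psi(v)=\lambda\int_0^{u_j}\PP(\zeta_j(u,R)>v)\,du .
\]

By Lemma \ref{l:after}(b), the customers of the cycle are those who arrive in $[0,u_jy]$, up to $o(y)$ customers in mean. Give each of them mass $1/y$. By the law of large numbers, their scaled arrival times and routes converge to the product of $\lambda\,du$ and the law of $R$. In particular, long routes carry little mass. Parts (b) and (c) of the lemma now show that, for every $\eta>0$,
\begin{equation}\label{e:sand}
\psi(v+\eta)-o(1)\le\varphi_{vy}(H,y)/y\le\psi(v-\eta)+o(1),\qquad y\to\infty .
\end{equation}
This holds uniformly in $v>0$. Indeed, all three expressions are monotone in $v$, and $\psi$ vanishes for large $v$, so it is enough to check a finite grid with $\eta/2$ in place of $\eta$.

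Fix a large $\Theta$ and a small $\delta$. For $\eps x<y\le\Theta x$, use \eqref{e:sand} with $v=x/y$ and $\eta=\delta/\Theta\le\delta v$. By \eqref{e:dom} and \eqref{e:A2}, the range $y>\Theta x$ contributes $O(\Theta^{1-\gamma}x\ol F(x))$. Thus, for small $\eps$, $I_x^\eps(H)$ lies between $\Phi((1+\delta)x)$ and $\Phi((1-\delta)x)$, up to this error and $o(x\ol F(x))$. Here
\[
\Phi(x)=\int y\,\psi(x/y)\,G_k(dy)=\lambda c_k\,\EE\int_0^{u_j}\Psi\Big(\frac x{\zeta_j(u,R)}\Big)du+o(x\ol F(x)),
\]
by Fubini's theorem and Appendix \ref{a:tails}. Because $\Psi$ has the $\mathcal{IRV}$ property, we may let $\delta\downarrow0$ and $\Theta\to\infty$. We obtain $I_x^\eps(H)=\Phi(x)+o(x\ol F(x))$. Integration against $\Pi$, with \eqref{e:wald} and \eqref{e:cycle}, proves (b).

Part (a) is the case $g(Q,U)=U$ with all routes allowed. Its main term is of order $x\ol F(x)$ by Theorem \ref{t:order}, so the error term is negligible.

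For (c), take $Y_x=1(U_0>x)$. Given $H$, the remaining route $R'$ of customer $0$ is independent of $y$. By Lemma \ref{l:after}(c), $U_0/y-f_j(0,R')\to0$ in probability. This limit is trivial if the customer has already left. Also $f_j(0,R')$ is either $0$ or lies in $[1,u_j]$. Split the integral at $y=\Theta x$ as above, and use \eqref{e:gamma} and $F\in\mathcal{IRV}$. For small $\eps$ this gives
\[
I_x^\eps(H)=c_k\,\EE\big[\ol F(x/f_j(0,R'))\mid H\big]+o(\ol F(x)).
\]
Integrate against $\Pi$. The main term is at least $c\ol F(x)$, as the services of customer $0$ itself show. \qed

\medskip
\noindent\emph{Proof of the corollaries.} Karamata's theorem gives $\Psi(x)\sim\frac\alpha{\alpha-1}x\ol F(x)$. Corollary \ref{c:rv} then follows by dominated convergence.

For the feedback queue, $\kappa_1=\lambda/(1-p)$ and $u_1=1+\lambda b/(1-r)$. On $[0,u_1]$ we have $\tau_1^1(t)=1+\lambda bt+p(t-1)^+$. For a route with $K$ visits, $f_1$ is affine on $[0,1]$ and on $[1,u_1]$. Its values at $0$, $1$ and $u_1$ are $1+m_{K-1}$, $m_K$ and $0$. Integrating $f_1^{\alpha-1}$ gives Corollary \ref{c:fb}. \qed

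\subsection{Proof of Theorem \ref{t:counter}}

A long service will release a backlog into a deterministic subnetwork, which we call the \emph{core}. The core is stable at the usual input rate. At the rate of this release it oscillates with geometrically growing amplitude, and the oscillation is the same for almost all long services. The core combines the two opposite routes of Rybko and Stolyar \cite{RS} with the repeated short visits used by Bramson \cite{B94}.

\medskip
\noindent\emph{Step 1: the core.} The core consists of stations $1$ and $2$. For $i=1,2$, a customer of type $i$ makes $10^6$ consecutive \emph{short} visits to station $i$, each with service time $10^{-12}$. It then has one \emph{long} service of length $0.99$ at the other station and leaves. A customer of type $3$ has one service of length $10^4$ at station $2$ and leaves. Let $\widehat Q$ be the number of type-2 customers at station $2$.

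\begin{lemma}\label{l:core}
Let the core start empty. Let types $1$ and $2$ arrive at times $1,2,\dots$, and let type $3$ arrive at the positive multiples of $t_3=10^{10}-10^{-3}$. There are numbers $w_k\to\infty$ such that, for all large even $k$,
\[
\widehat Q(t)>10w_k\ \text{ for }20w_k\le t\le30w_k,\qquad \widehat Q(t)\le101w_k\ \text{ for }t\le9000w_k .
\]
\end{lemma}

\begin{proof}
Before $t_3$, each pair of customers leaves within $0.991$ time units. So the first customer of type $3$ finds the core empty. We count time from its arrival and regard its service as long. All other type-3 services and all short services are called \emph{minor}. The customers who arrive by time $t$ bring at most $4\cdot10^{-6}(t+1)$ units of minor work.

Say that a \emph{phase of size $w\ge10^4$ at station $2$} starts at a time $s\le2w$ if the following hold at that time. Station $1$ is empty, and station $2$ holds $w$ units of long work and at most $\Delta:=w/1000$ customers of type $2$. A phase at station $1$ is defined by exchanging $1$ and $2$. A phase of size $w_0=10^4$ at station $2$ starts at time $0$. We show that each phase is followed by a larger one at the other station.

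Shift the start of a phase at station $2$ to time $0$. Note that $\Delta\ge10$, and that the total minor work up to time $101w$ is at most $\Delta$. Let $t_e$ be the first time at which station $2$ is empty. Its work by time $t\le101w$ is at most $w+0.99(t+1)+\Delta$, so $t_e\le100.2w$.

Mark the first type-2 customer to arrive after time $0$, and let $L\le t_e$ be the time at which it leaves station $2$. Later customers of type $2$ cannot leave before it. Up to time $L$, station $1$ thus receives at most $2\Delta$ units of work. Its busy periods last at most $2\Delta$, and so it holds at most $3\Delta$ customers of type $1$.

One of the $10^6$ short visits of the marked customer lasts at most $\Delta$. At the time $u$ when this visit begins, the workload of station $2$ is at most $\Delta$. Hence its workload at time $L$ is at most
\[
\Delta+0.99(L-u+1+3\Delta)+\Delta-(L-u)\le6\Delta .
\]

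The first visit of the marked customer ends after time $w$. At least $w-2$ customers of type $2$ arrive during this visit, and by FIFO they stay less than one visit behind it. They all move to station $1$ during $[L,L+6\Delta]$. At time $L+6\Delta$, station $1$ therefore has workload at least $0.99(w-2)-6\Delta>w/2$.

It follows that type-1 customers who arrive after $L+6\Delta$ cannot reach station $2$ before $L+w/2$. So at most $10\Delta$ customers of type $1$ enter station $2$ during $(L,L+w/2)$. Counting the workload at time $L$ and the minor work, we obtain $t_e\le L+17\Delta$. In particular, station $1$ holds at most $21\Delta$ customers of type $1$ throughout $[0,t_e]$.

The work done by station $2$ now gives $t_e\ge w+0.99(t_e-1-21\Delta)$, so $t_e\ge97.8w$ and $L\ge97w$. The long work $w'$ at station $1$ at time $t_e$ satisfies
\[
96w\le0.99(t_e-1)-17\Delta\le w'\le0.99(t_e+1+\Delta)\le100w .
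\]
Since $21\Delta\le w'/1000$ and $s+t_e\le2w'$, a phase of size $w'$ starts at station $1$. The same argument applies with the stations exchanged.

Let $w_0,w_1,\dots$ be the sizes of the phases, and let $k$ be even. During phase $k$ we have $\widehat Q\le101w_k$. Also $\widehat Q\ge t-1$ at $t\le97w_k$ time units after its start. Phase $k+1$ lasts more than $9000w_k$, and during it $\widehat Q\le21w_{k+1}/1000\le3w_k$. In the original time scale, phase $k$ starts by time $t_3+2w_k$. The lemma follows.
\end{proof}

\noindent\emph{Step 2: the network.} Customers arrive at station $0$ in a Poisson stream of rate $\lambda=10^{-4}$. Their service distribution $G$ there has an atom $1-\eta$ at zero and tail $\ol G(x)=\eta x^{-5}$ for $x\ge1$. Put $r_1=r_2=1$, $r_3=1/t_3$ and $r=r_1+r_2+r_3$. After station $0$, a customer becomes type $i$ with probability $r_i/r$. It visits a separate station, \emph{gate} $i$, with service time $1/r_i$, and then enters the core. Conditions (i)--(iii) hold with $F=G$.

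The mean total work of a customer is less than $5$. Weight each unit of fluid by its mean remaining work. The weighted total grows at rate at most $5\lambda$. When all speeds are one, it decreases at rate at least $1-5\lambda$ as long as the fluid network is nonempty. So (S) holds, and every response vanishes after time $1+10\lambda$.

Suppose that station $0$ starts with an unlimited backlog and the gates start empty. Let $\mathcal E$ be the event that all three gates are then busy at all times $t\ge0$. We have $\PP(\mathcal E)\to1$ as $\eta\downarrow0$. To see this, couple the service times so that they decrease with $\eta$. For one small value of $\eta$, the strong law shows that the type-$i$ output of station $0$ exceeds $r_it+1$ for all large $t$. The output of each type at time $0$ tends to infinity as $\eta\downarrow0$, which takes care of the remaining bounded interval. Fix $\eta$ with $\PP(\mathcal E^c)\le10^{-8}$.

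\medskip
\noindent\emph{Step 3: the tail.} Let $Y_x$ be the number of customers of the cycle who find $\widehat Q>x$. In Theorem \ref{t:psbj}, only histories with a service starting at station $0$ contribute. Their $\Pi$-measure is $\EE N$. Fix one such history, let the service have length $y\to\infty$, and put $v=\lambda y/r$.

With probability tending to one, the other stations are empty when this service ends, and station $0$ then holds $(\lambda+o(1))y$ customers. Of these, $(r_i+o(1))v$ will be of type $i$. Measure time from this moment. On $\mathcal E$, the core follows the evolution of Lemma \ref{l:core} up to time $(1-o(1))v$. For large $x$, only the $N'$ customers of the cycle who arrive after time $0$ can count towards $Y_x$. By Lemma \ref{l:after}(a),
\begin{equation}\label{e:Nprime}
\EE(N'-10\lambda^2y)^+=o(y).
\end{equation}
We compare the tail with $D(x)=\lambda x\ol G(rx/\lambda)$, which is a constant multiple of $x^{-4}$.

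First let $x=10w_k$ with $k$ even. If $v>4x$, then on $\mathcal E$, with probability tending to one, every customer who arrives in $[2x,3x]$ counts. Hence $\varphi_x(H,y)\ge(\PP(\mathcal E)-o(1))\lambda x$. Theorem \ref{t:psbj}, Fatou's lemma and \eqref{e:cycle} give, along this sequence,
\begin{equation}\label{e:low}
\liminf\PP(\widehat Q^0>x)/D(x)\ge4^{-5}\,\PP(\mathcal E)>9\cdot10^{-4}.
\end{equation}

Next let $x=202w_k$ with $k$ even, and let $y>\eps x$. The statements in this paragraph hold with probability tending to one. If $v\le x/4$, the whole cycle has fewer than $x$ customers, so $Y_x=0$. If $v\le40x$ and $\mathcal E$ occurs, then $\widehat Q\le x/2$ up to time $(1-o(1))v$. After that time, at most $N'+o(y)<x/2$ customers of type $2$ enter the core, so again $Y_x=0$.

Together with \eqref{e:Nprime}, this gives
\[
\varphi_x(H,y)\le10\lambda^2y\,\big[1(v>40x)+\PP(\mathcal E^c)\,1(v>x/4)\big]+o(y).
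\]
Since $\int_{(z,\infty)}y\,G(dy)=\frac54z\ol G(z)$ for $z\ge1$, we obtain along this sequence
\begin{equation}\label{e:up}
\limsup\PP(\widehat Q^0>x)/D(x)\le12.5\,r\,\big(40^{-4}+4^4\cdot10^{-8}\big)<10^{-4}.
\end{equation}

The function $x^4\PP(\widehat Q^0>x)$ is bounded by Theorem \ref{t:order}. By \eqref{e:low} and \eqref{e:up}, it has no limit. If the tail were regularly varying, boundedness and \eqref{e:low} would force the index to be $4$. The function would then be slowly varying. This is impossible, since the two sequences have the fixed ratio $20.2$. \qed

\appendix
\section{Properties of heavy-tailed distributions}\label{a:tails}

An $\mathcal{IRV}$ distribution satisfies $\sup_{x>0}\ol F(x/2)/\ol F(x)<\infty$; see \cite{FKZ}. Iterating this bound gives $\beta>0$ for which the first inequality below holds:
\begin{equation}\label{e:A1}
\ol F(x/u)\le Cu^\beta\,\ol F(x)\quad(u\ge1),\qquad m_\nu(y)\le Cy^\nu\,\ol F(y)\quad(y\ge1,\ \nu>\beta).
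\end{equation}
The second follows from the first, using $\ol G_k\le C\ol F$ and $\int_{[0,y]}t^\nu G_k(dt)\le\nu\int_0^yt^{\nu-1}\ol G_k(t)\,dt$.

We have $\Psi(x)=x\ol F(x)+\int_x^\infty\ol F(t)\,dt$. The same identity for $G_k$ shows that $\int_{(x,\infty)}y\,G_k(dy)=(c_k+o(1))\Psi(x)$. With \eqref{e:gamma} it also gives
\begin{equation}\label{e:A2}
\Psi(x)\asymp x\ol F(x),\qquad\Psi(ux)\le Cu^{1-\gamma}x\ol F(x)\quad(u,x\ge1).
\end{equation}
Finally, $0\le\Psi(x)-\Psi(ux)\le ux(\ol F(x)-\ol F(ux))$ for $u\ge1$. So $\Psi$ inherits the $\mathcal{IRV}$ property from $F$.

\section{Fluid limits}

The following lemma is the standard fluid limit of \cite{D}, in the form used above. FIFO does not look at service times or future routes. So the successive service times and routing decisions of each class are i.i.d., and we may use the same sequences for all initial states.

\begin{lemma}\label{l:fluid}
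Let $y\to\infty$ along a sequence. Suppose that the network starts with $O(y)$ customers, that the residual service time at station $j$ is $v_jy+o(y)$, and that the next arrival occurs at time $o(y)$. Let $A_k^y(t)$ count the class-$k$ arrivals by time $t$, including the initial customers, and let $D_k^y(t)$ count the class-$k$ departures.

Almost surely, every subsequence has a further subsequence along which $(A^y(yt),D^y(yt))/y$ converges, uniformly on compact sets, to a fluid solution with $\chi_j(t)=1(t\ge v_j)$. Along it, the scaled workload of station $j$ converges in the same way to $(v_j-t)^++\sum_{k\in\K_j}b_kQ_k(t)$.
\end{lemma}

\begin{proof}
Let $V_k(n)$ be the sum of the first $n$ new service times of class $k$. Almost surely, $V_k(\lfloor yt\rfloor)/y\to b_kt$ uniformly on compact sets. The corresponding strong laws hold for the arrival and routing counts. In particular, the longest of the first $O(y)$ new service times is $o(y)$.

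For bounded $t$, the busy time of server $j$ up to time $yt$ is therefore
\[
y\min(t,v_j)+\sum_{k\in\K_j}b_kD_k^y(yt)+o(y).
\]
Since $b_k>0$, the scaled processes are asymptotically Lipschitz and have convergent subsequences. The limits satisfy (F1) and the inequality in (F2). If a limiting queue is positive on a closed interval, the server is busy on the corresponding interval for large $y$. This gives equality in (F2).

The customers who have arrived at a station by one time, and those who have left it by another, are initial segments of the same ordered list. Their class counts are thus comparable, and comparability passes to the limit. This is (F3). Finally, the workload at time $yt$ equals
\[
y(v_j-t)^++\sum_{k\in\K_j}\big[V_k(A_k^y(yt))-V_k(D_k^y(yt))\big]+o(y),
\]
which proves the last claim.
\end{proof}

\end{document}
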